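# Determinacy between Ramsey and measurable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact large cardinal strength of determinacy for $\Delta((\omega^2+1)\text{-}\Pi^1_1)$, which Martin derived from a measurable cardinal in 1990. Inside this class we define pointclasses $\Lambda_n$ whose determinacy interleaves strictly with the existence of iterable models of $\mathrm{KP}_n$ with a measure. This answers a question of Gitman and Schlicht: no single level of their hierarchy is equivalent to the determinacy of a Wadge class, but the whole hierarchy is equivalent to the determinacy of $\bigcup_n\Lambda_n$. Consequently, Kelley–Morse set theory with a measure on the ordinals is equiconsistent with a determinacy scheme.

## 1. Introduction

We work in ZFC. All pointclasses are boldface, and $\Delta(\Gamma)$ is the intersection of $\Gamma$ with its dual.

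### Previous results

Three exact equivalences locate the region studied here.

- $\mathrm{Det}({<}\omega^2\text{-}\Pi^1_1)$ holds iff $x^\#$ exists for every real $x$ (Martin and Harrington [Ma, Har]).
- $\mathrm{Det}(\omega^2\text{-}\Pi^1_1)$ is equivalent to the existence of "clever mice" (Welch [We]).
- $\mathrm{Det}((\omega^2+1)\text{-}\Pi^1_1)$ holds iff $x^\dagger$ exists for every real $x$ (Martin [Ma]).

Between the last two, Martin [Ma90] proved $\mathrm{Det}(\Delta((\omega^2+1)\text{-}\Pi^1_1))$ from a measurable cardinal. Le Sueur [LS] gave upper bounds for the subclasses $\omega^2\text{-}\Pi^1_1+\Gamma$, with $\Gamma$ a Borel class. For $\Gamma=\Delta^1_1$ he uses a mouse satisfying ZFC with a measurable cardinal. I know of no earlier lower bounds matching these results.

Gitman and Schlicht [GS] studied the large cardinals just below a measurable. Call $(M,\in,U)$ a *measure model* if $M$ is a transitive model of $\mathrm{ZFC}^-$ whose largest cardinal $\kappa$ is inaccessible in $M$, and $U$ is an amenable normal $M$-ultrafilter on $\kappa$. As in [GS], inaccessibility includes $V_\kappa^M\in M$. *Iterable* means that all countable iterates are well-founded.

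In the language with $U$, the theory $\mathrm{KP}_n$ is KP with $\Sigma_n$-collection, and $\mathrm{ZFC}^-_n$ has both $\Sigma_n$-collection and $\Sigma_n$-separation. A cardinal $\kappa$ is *strongly Ramsey* if every subset of $\kappa$ lies in a ${<}\kappa$-closed measure model of size $\kappa$ with measure on $\kappa$. It is *$n$-baby measurable* if these models can be taken to satisfy $\mathrm{ZFC}_n^-$.

The last problem of [GS] asks whether the following statement, for $n\ge1$, is equivalent to the determinacy of a natural class of projective sets.

> $\mathrm I_n$: Every real belongs to a countable iterable measure model of $\mathrm{KP}_n$.

### The pointclasses

A *tower* is a decreasing sequence $\vec A=\langle A_\eta:\eta<\omega^2\rangle$ of coanalytic sets of reals. Put
$$C_k=\bigcap_{\eta<\omega k}A_\eta,\qquad C=\bigcap_kC_k,$$
and let $\mathrm{Odd}(\vec A)$ be the set of $z\notin C$ for which the least $\eta$ with $z\notin A_\eta$ is odd. The $(\omega^2+1)$-$\Pi^1_1$ sets are those of the form
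$$X=\mathrm{Odd}(\vec A)\cup B,\qquad B\subseteq C, \tag{1}$$
with $B$ coanalytic.

A subset of $C$ is *local* if it has the form $E\cap C$, where for some $k$ we have $E\subseteq C_k$ and both $E$ and $C_k\setminus E$ are coanalytic. The local sets form an algebra. Build the Borel hierarchy over this algebra, starting with the countable unions of local sets as $\Sigma^0_1$. Let $\Gamma^*$ be the class of sets (1) in which $B$ is $\Gamma$ over the local sets.

Let $D_0=\{\emptyset\}$ and $D_{n+1}=\{A\setminus B:A\in\Sigma^0_3,\ B\in D_n\}$. Define
$$\Lambda_1=(\Sigma^0_2)^*,\qquad \Lambda_{n+1}=(D_n)^*\quad(n\ge1),\qquad \Lambda_\infty=\Delta((\omega^2+1)\text{-}\Pi^1_1).$$
Traces of Borel sets are local, so all of Le Sueur's classes lie in $\Delta(\Lambda_1)$.

### New results

**Theorem A.** *The following are equivalent.*

1. $\mathrm{Det}(\Delta((\omega^2+1)\text{-}\Pi^1_1))$.
2. *Every real $x$ belongs to a countable iterable transitive model of* $\mathrm{ZFC}^-+$ *"$\kappa$ is measurable and $V_\nu$ exists for $\nu=(\kappa^+)^{L[x]}$".*

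**Theorem B.** *Let $1\le n<\omega$.*

1. *A strongly Ramsey cardinal implies $\mathrm{Det}(\Delta(\Lambda_1))$. An $n$-baby measurable cardinal implies $\mathrm{Det}(\Delta(\Lambda_{n+1}))$.*
2. $\mathrm{Det}(\Lambda_n)\Rightarrow \mathrm I_n\Rightarrow\mathrm{Det}(\Delta(\Lambda_n))$.
3. *Both implications in (2) are strict. In each case the hypothesis implies that every real lies in a transitive model of ZFC, containing all countable ordinals, in which the conclusion holds and the hypothesis fails.*

Thus $\mathrm I_n$ lies strictly between the determinacy of two adjacent classes of the Wadge hierarchy.

**Corollary C.**

1. *$\forall n\,\mathrm I_n$ is equivalent to $\mathrm{Det}(\bigcup_{n<\omega}\Lambda_n)$.*
2. *The theory* $\mathrm{ZFC}+\{\mathrm{Det}(\Lambda_n):1\le n<\omega\}$ *is equiconsistent with* NFUM *and with $\mathrm{KM}_U$, Kelley–Morse set theory with a normal measure on the ordinals.*
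3. *Assume projective determinacy. Let $1\le n<\omega$ and let $X$ be $\Sigma^1_2$ in a real $y$. There is a transitive model of ZFC, containing $y$ and all countable ordinals, in which exactly one of $\mathrm I_n$ and "all continuous preimages of $X$ are determined" holds.*

Under the hypothesis of (3), every other projective Wadge class contains $\Pi^1_2$, whose determinacy is far stronger than $\mathrm I_n$.

**Sources of the methods.** Unravelling, auxiliary ordinal moves and boundedness games are due to Martin and Solovay. Welch and Le Sueur used $\omega$-sequences of critical points at this level. Games in which the players produce models are due to Friedman [Fr]; Hachtman [Hac] calibrates other pointclasses in this way. Case 2 of Lemma 3.2 and Section 5.2 adapt arguments of Montalbán and Shore [MS], whose results were refined by Aguilera and Welch [AW]. I claim no novelty for the analogues of those two steps for ordinary Borel games.

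## 2. Preliminaries

The opponent of a player $P$ is written $P'$.

**Lemma 2.1.** *Let $\Gamma$ be $\Sigma^0_2$ or $D_n$ with $n\ge1$.*

1. *$X\in\Delta(\Gamma^*)$ iff $X$ has a representation (1) with both $B$ and $C\setminus B$ in $\Gamma$ over the local sets. Likewise, $X\in\Lambda_\infty$ iff it has one with both sets coanalytic.*
2. *$\Lambda_n\subseteq\Delta(\Lambda_{n+1})\subseteq\Lambda_\infty$.*
3. *$\Gamma^*$ is closed under continuous preimages and has a complete set.*

*Proof.* Inserting $C_k$ at the start of the $k$th $\omega$-block of a tower preserves every $C_k$ and reverses all parities. This gives the "if" directions of (1), and hence (2).

Conversely, take representations of $X$ and its complement, and reverse the parities in the second. List the blocks of the two towers alternately, intersecting each set with its predecessors. A first failure in the merged tower is a first failure, of the same parity, in one of the two towers. Local sets of either tower restrict to local sets of the merged one. This proves (1).

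Closure under continuous preimages is clear. For a universal set, let a parameter code coanalytic sets $A_\eta$, pairs of coanalytic sets $E_k,E_k'$ made disjoint by reduction, and a $\Gamma$ subset of $2^\omega$. Intersect $A_\eta$ with its predecessors and with every $E_k\cup E'_k$ such that $\omega k\le\eta$. On the intersection of this tower, apply the coded $\Gamma$ condition to the sequence of truth values of "$z\in E_k$". ∎

We use two facts from [GS].

**(F1)** If $(M,U)$ is an iterable measure model of $\mathrm{KP}_1$, then $V_\kappa^M$ has a strongly Ramsey cardinal. If it satisfies $\mathrm{KP}_{n+1}$ with $n\ge1$, then $V_\kappa^M$ has an $n$-baby measurable cardinal. See Lemma 3.9 and the proofs of Theorems 5.2 and 5.5 there. Those arguments are internal to $(M,U)$; compare [GS, §9].

**(F2)** $\mathrm{KP}_n$ proves $\Delta_n$-separation and $\Sigma_n$-recursion. It passes to relatively constructible inner models and to transitive $\Sigma_n$-elementary substructures. Relatively constructible levels satisfying it have $\Sigma_n$-definable $\Sigma_n$ Skolem functions [GS, Lemmas 3.6, 3.8, 3.11, 3.13].

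We also use the following standard facts.

**(F3)** Let $(M,U)$ be a countable iterable measure model. The ultrapower of $V_\kappa^M$, formed with functions in $M$, is a transitive model of ZFC whose $H_{\kappa^+}$ is $M$. Iterating $\omega_1$ times extends $V_\kappa^M$ elementarily to a transitive model of height $\omega_1$. Hence $V_\kappa^M$ is $\Pi^1_2$-correct, by Shoenfield's theorem.

For our payoff sets, both the validity of a code and "$\sigma$ is a winning strategy" are $\Pi^1_2$. So a game that is coded and determined in such a $V_\kappa^M$ is determined.

## 3. From determinacy to measures

Fix $x\subseteq\omega$. For a filter $F$ on an ordinal $\lambda$, regard each level $L_\beta[x,F]$, $\beta>\lambda$, as a structure with predicates for $x,F$ and a constant for $\lambda$. Consider the theories

- $\mathsf T_n$: $\mathrm{KP}_n+$ "$V_\lambda$ exists", for $1\le n<\omega$;
- $\mathsf T_\infty$: $\mathrm{ZFC}^-+$ "$\nu=(\lambda^+)^{L[x]}$ and $V_\nu$ exist".

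Let $\mathcal C$ be the club filter on $\omega_1$.

**Theorem 3.1.** *Let $1\le n\le\infty$ and assume $\mathrm{Det}(\Lambda_n)$. Then some level $L_\beta[x,\mathcal C]$ satisfies $\mathsf T_n$ and contains no stationary, co-stationary subset of $\omega_1$.*

We first record two facts about an admissible level $Q=L_\beta[x,F]$ in which $F$ is a normal ultrafilter.

**(L1)** Hulls containing $\lambda+1$ collapse to levels. So $Q$ satisfies $2^\mu=\mu^+$ whenever $\mu\ge\lambda$ and $\mu^+$ exists. Also $L_\mu[x,F]\models\mathrm{ZFC}^-$ for every successor cardinal $\mu>\lambda$ of $Q$. The same holds for admissible $L_\beta[a]$ with $a\subseteq\lambda$.

**(L2)** By Ulam's argument, $Q$ has no injective $\lambda$-sequence of subsets of an ordinal $\gamma<\lambda$. So by $\Sigma_1$-replacement, the subsets of $\gamma$ in $Q$ have order type less than $\lambda$ in the order of construction, and they form a set. If all bounded subsets of $\lambda$ form a set in $Q$, then $\Sigma_1$-recursion produces $V_\lambda^Q$. This happens when $Q\models\mathrm{KP}_2$, because $\gamma\mapsto\mathcal P(\gamma)$ is $\Pi_1$.

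### 3.1. The game

A *candidate* is a countable $\omega$-model of KP, with the full foundation scheme and a constant $a$, satisfying the following.

- $V=L[a]$, $a\cap\omega=x$, and $a\setminus\omega=\{\lambda_0<\lambda_1<\cdots\}$ is a set of ordinals of order type $\omega$.
- Every ordinal has size at most $\lambda=\sup_k\lambda_k$.
- Let $F$ be the filter of subsets of $\lambda$ containing all but finitely many $\lambda_k$. Some subset of $\lambda$ in $L[x,F]$ is *splitting*: neither it nor its complement is in $F$.

The candidate *favors* I if its first splitting set contains $\lambda_0$. Otherwise it favors II.

Even ordinals $\eta<\omega^2$ belong to I and odd ones to II. The moves of player $P$ code a real $d_P$, and reals $w_\eta$ for the $\eta$ belonging to $P$. Requirement $\eta$, with owner $P$, says:

- $w_\eta$ codes a well-order, of type $|w_\eta|$;
- if $\eta\in\{0,1\}$, then $d_P$ is the elementary diagram of a candidate $M_P$ with universe $\omega$ that favors $P$;
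- if $\eta\in\{\omega(k+1),\omega(k+1)+1\}$, then the ordinals of $M_P$ below its $\lambda_k$ are well-ordered in type $\sum_{\zeta<\omega(k+1)}|w_\zeta|$.

Let $A_\eta$ be the set of plays meeting all requirements up to and including $\eta$. This is a tower. With a payoff of the form (1), the owner of the first failed requirement loses.

We identify well-founded parts with their transitive collapses. On $C$ the two candidates then have the same $a$. For each $i,j,k$, the statement "$i\in M_{\rm I}$ and $j\in M_{\rm II}$ are the same ordinal below $\lambda_k$" is local.

**Lemma 3.2.** *Let $1\le n\le\infty$; if $n=\infty$, assume that $x^\#$ exists. There is $B\subseteq C$ with $\mathrm{Odd}(\vec A)\cup B\in\Lambda_n$ and the following property. Suppose that in a play in $C$:*

- *one candidate $H$ is well-founded and the other, $N$, is ill-founded;*
- *the order type $\alpha$ of the standard ordinals of $N$ belongs to $H$;*
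- *$F$ is a normal ultrafilter in $L_\alpha[x,F]$;*
- *no $L_\beta[x,F]$ with $\lambda<\beta\le\alpha$ satisfies $\mathsf T_n$.*

*Then the owner of $H$ wins.*

*Proof of Theorem 3.1 from the lemma.* If $n=\infty$, then $x^\#$ exists by [Har]. If $\mathcal C$ is an ultrafilter in $L[x,\mathcal C]$, any sufficiently large successor cardinal $\beta$ works.

Otherwise let $S$ be the first stationary, co-stationary set in $L[x,\mathcal C]$. Say it appears at level $\tau+1$. Suppose that no level up to and including $\tau$ satisfies $\mathsf T_n$. Let $\sigma$ be a winning strategy, for a player $P$, in the game given by the lemma.

Let $\eta$ belong to $P$, and let $\xi<\omega_1$. Consider the plays by $\sigma$ that meet all requirements below $\eta$ and have $|w_\zeta|<\xi$ for all $\zeta<\eta$. They form an analytic set, and all of them meet requirement $\eta$. By boundedness, their values $|w_\eta|$ are bounded by some $b(\eta,\xi)<\omega_1$. Let $E$ be a club of additively closed ordinals above $\omega$ that are closed under every $b(\eta,\cdot)$.

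Choose countable $X_0\in X_1\in\cdots$, elementary in a large $H_\chi$ and containing $x,E$, so that $\lambda_k=X_k\cap\omega_1$ lies in $S$ exactly when $k$ is even. Let $\lambda$ and $F$ be the supremum and the tail filter of this sequence.

Collapse $\bigcup_kX_k$, sending $\tau$ to $\bar\tau$. Every subset of $\omega_1$ in $\bigcup_kX_k$ that is constructed before $S$ contains or omits a club lying in some $X_k$. So on the images of these sets, the image of $\mathcal C$ agrees with $F$. Therefore $L_\tau[x,\mathcal C]$ collapses to $L_{\bar\tau}[x,F]$, and $S\cap\lambda$ is the first splitting set of $L[x,F]$, appearing at level $\bar\tau+1$.

If $P'=\mathrm{II}$, delete $\lambda_0$ and reindex. This does not change $F$. Put $a=x\cup\{\lambda_k:k<\omega\}$, and let $H$ be the least admissible level of $L[a]$ above $\bar\tau$. It has no cardinal above $\lambda$: otherwise, by condensation, its level $\lambda^+$ would be a smaller admissible level in which the splitting set has been constructed. So $H$ is a candidate favoring $P'$.

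Let $P'$ play $H$, and in block $k$ let $P'$ play well-orders whose types are below $\lambda_k$ and cofinal in it. By induction on $\eta$, using $\lambda_k\in E$, all requirements hold, all well-orders in block $k$ have type below $\lambda_k$, and the sum through block $k$ is $\lambda_k$. So the play lies in $C$.

The candidate $N$ produced by $\sigma$ favors $P$, so it is wrong about the first splitting set. Its standard ordinals therefore have type $\alpha\le\bar\tau$. Since $N$ believes that there is a splitting set, it is ill-founded. The remaining hypotheses of Lemma 3.2 hold by elementarity. So $P'$ wins, a contradiction. ∎

### 3.2. Proof of Lemma 3.2

The rules below are defined on all of $C$, and are verified under the hypotheses of the lemma. Complexities are measured over the local sets.

By Ville's lemma, $L_\alpha[a]$ is admissible. We repeatedly use *overspill*: a set of standard ordinals definable in $N$ is bounded below $\alpha$.

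**Case 1: $n=1$.** A *fact* is a statement $\varphi(a,\vec\xi)$ with $\varphi$ a $\Sigma_1$ formula and $\vec\xi\in\lambda^{<\omega}$. Each candidate preorders the facts by the first level of its $L[a]$-hierarchy above $\lambda$ at which they hold. False facts come last. Call a set of facts *common* if it is downward closed in both preorders and the preorders agree on it. Being common is a $\Pi^0_1$ condition for the sets below.

Let I win iff for some fact $u$, the set $\{v:v\prec^{\rm I}u\}$ is common but $\{v:v\preceq^{\rm I}u\}$ is not. This is $\Sigma^0_2$.

New facts become true cofinally often below $\alpha$. Otherwise, consider the facts "$L[x,F]$ has a $\xi$th subset of $\gamma$" for $\xi,\gamma<\lambda$. By (L2), all bounded subsets of $\lambda$ in $L_\alpha[x,F]$ would appear by some level below $\alpha$. Then $L_\alpha[x,F]\models\mathsf T_1$, contrary to hypothesis.

The set $J$ of facts true in $L_\alpha[a]$ is common. In $H$ there is a least fact outside $J$. In $N$ there is none, by overspill. Common sets are prewellordered, so $J$ is the largest common set. It follows that the rule holds if $M_{\rm I}=H$ and fails if $M_{\rm I}=N$.

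**Matching ordinals.** For the other cases, let $\pi_0$ identify the ordinals below $\lambda$ in the two candidates. Given a relation $\pi$ between their ordinals, form $\pi^+$ as follows. Add $(b,d)$ to $\pi$ whenever $\pi$ restricts to an isomorphism between orders $u\in M_{\rm I}$ and $u'\in M_{\rm II}$ that have types $b$ and $d$ in their respective models.

Suppose $\mathrm{id}_\mu\subseteq\pi\subseteq\mathrm{id}_\alpha$. Then $\pi^+\subseteq\mathrm{id}_\alpha$, since $H$ is well-founded. Also, $\pi^+$ matches every ordinal that $L_\alpha[a]$ maps injectively into $\mu$.

**Case 2: $n=m+1$ with $1\le m<\omega$.** By (F2) and (L2), $L_\alpha[a]\not\models\mathrm{KP}_{m+1}$. By these facts and (L1), it has no cardinal above $\lambda$. Hence $\pi_0^+=\mathrm{id}_\alpha$. We call ordinals *matched* according to $\pi_0^+$, which is a $\Sigma^0_2$ relation.

Equip the ordinals of each candidate with three relations:

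- the order $<$;
- membership, transported by the canonical enumeration of $L[a]$;
- the relation $c(\beta,\xi,\zeta)$, meaning $f_\beta(\xi)<f_\beta(\zeta)$, where $f_\beta$ is the first surjection from $\lambda$ onto $\beta$.

Write $M|b$ for the restriction of this structure to the ordinals below $b$. The two structures have the same restriction $\mathfrak A$ to $\alpha$.

Let $\mathcal F_0$ be the bounded formulas. Let $\mathcal S_k$ consist of the formulas $\exists v\,\chi$ with $\chi\in\mathcal F_{k-1}$. Let $\mathcal F_k$ be the closure of $\mathcal F_{k-1}\cup\mathcal S_k$ under connectives and bounded quantifiers. Write $\prec_k$ for $\mathcal F_k$-elementarity.

A *$k$-pair* is a pair of unmatched ordinals $b_{\rm I},b_{\rm II}$ such that $M_{\rm I}|b_{\rm I}$ and $M_{\rm II}|b_{\rm II}$ agree on all $\mathcal F_k$ formulas with matched parameters. This is $\Pi^0_2$.

Given a $(k-1)$-pair, let $W_k^P$ be the set of least witnesses in $M_P|b_P$ to $\mathcal S_k$ formulas with matched parameters that fail on the other side. Membership in $W_k^P$ is $\Sigma^0_2$. So the following condition is $\Sigma^0_3$:

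> $R_k^P$: for some $(k-1)$-pair, $W_k^P$ is empty or has a least element.

*Claim 1.* Let $d\in N$ be nonstandard and let $b\ge\alpha$ in $H$. If every $\mathcal S_k$ formula with parameters below $\alpha$ that holds in $N|d$ also holds in $H|b$, then $\mathfrak A\prec_kN|d$.

Let $v$ and $v'$ be the least witnesses to such a formula in $N|d$ and $H|b$. For $\xi,\zeta<\lambda$, the statement "the least witness $u$ satisfies $c(u,\xi,\zeta)$" is again $\mathcal S_k$. So $c^N(v,\cdot,\cdot)$ is contained in the well-founded relation $c^H(v',\cdot,\cdot)$. Thus $v$ is standard, and the Tarski–Vaught argument proves the claim.

It follows that $\mathfrak A$ is $\mathcal F_k$-elementary in both sides of any $k$-pair. Conversely, if $\mathfrak A\prec_kN|d$ with $d$ nonstandard, then $\alpha$ and $d$ form a $k$-pair. In particular, $0$-pairs exist.

*Claim 2.* If $R_k$ holds for the owner of $N$, then a $k$-pair exists.

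Let $b\in H$ and $d\in N$ witness $R_k$, and let $W$ be the corresponding set of witnesses in $N$. Its elements are nonstandard, since $\mathfrak A$ is $\mathcal F_{k-1}$-elementary in both sides.

The $N$-definable set $Z=\{e\le d:N|e\prec_{k-1}N|d\}$ has standard elements cofinal in $\alpha$. This is trivial for $k=1$. For $k>1$, start with a standard ordinal and close it inside $N$, in $\omega$ steps, under least witnesses to $\mathcal S_{k-1}$ formulas. By overspill, every step and the final supremum are standard.

By overspill again, there is a nonstandard $d'\in Z$ with no element of $W$ below it. Any $\mathcal S_k$ formula with standard parameters true in $N|d'$ has its least $N|d$-witness below $d'$. So it is true in $H|b$. Claim 1 now gives $\mathfrak A\prec_kN|d'$, proving Claim 2.

*Claim 3.* There is no $m$-pair.

Otherwise $\mathfrak A\prec_mN|d$ for some nonstandard $d$. Consider an instance of $\Pi_m$-collection in $L_\alpha[a]$. Its least witnesses, computed in $N|d$, form an $N$-definable set of standard ordinals. So they are bounded below $\alpha$. This gives $L_\alpha[a]\models\mathrm{KP}_{m+1}$, a contradiction.

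Now let $P_k$ be I for odd $k$ and II for even $k$. Inspect $R_1^{P_1},\dots,R_m^{P_m}$ in order. If the first failure is at $k$, then $P_k$ loses. If none fails, then $P_m$ wins. The set of plays won by I is $D_m$.

The owner of $H$ satisfies $R_k$ whenever a $(k-1)$-pair exists. So by Claim 2, that player is never the first to fail. By Claims 2 and 3, the owner of $N$ cannot satisfy $R_m$. Hence the owner of $H$ wins.

**Case 3: $n=\infty$.** Let $\ell$ be the order of the ordinals below $\lambda$ in $M_{\rm I}$. Using $x^\#$, form the Ehrenfeucht–Mostowski model on $\ell+\omega$, and let $e$ be the order of its ordinals. It depends in a Borel way on the play. On $C$ it is a well-order of type greater than $\nu+1$, where $\nu=(\lambda^+)^{L[x]}$.

Iterate $\pi\mapsto\pi^+$ along $e$, starting from $\pi_0$ and taking unions at limits. Let I win iff $M_{\rm I}$ has a least ordinal that is never matched. On $C$, the iteration, including $\pi_0$, is the unique solution of a Borel condition. So this rule and its negation are both coanalytic on $C$.

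After $\xi$ steps, every ordinal below $(\lambda^{+\xi})^{L_\alpha[a]}$ is matched. If that cardinal does not exist, all of $\alpha$ is matched. Suppose that $\lambda^{+(\nu+1)}$ existed in $L_\alpha[a]$. Then it would exist in $L_\alpha[x,F]$, and by (L1) and (L2) the corresponding level would satisfy $\mathsf T_\infty$. This is excluded.

So exactly the ordinals below $\alpha$ are eventually matched. The model $H$ has a least unmatched ordinal and $N$ does not. ∎

### 3.3. Countable iterable models

**Proposition 3.3.** *Let $1\le n<\omega$ and assume $\mathrm{Det}(\Lambda_n)$. Then $x$ belongs to a countable iterable measure model $(M,U)\models\mathrm{KP}_n$ with $V_\kappa^M\models\mathrm I_n$.*

*Proof.* Write $\lambda$ for the true $\omega_1$. Let $Q$ be the least level of $L[x,\mathcal C]$ satisfying $\mathsf T_n$, and put $W=V_\lambda^Q$. By Theorem 3.1, $\mathcal C$ is a normal ultrafilter in $Q$. By minimality, (L1) and (L2), $\lambda$ is the largest cardinal of $Q$.

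The ultrapower of $W$ is a well-founded model of ZFC with the same subsets of $\lambda$ as $Q$. Admissible sets contain the collapses of their well-founded relations, so $Q$ is the $H_{\lambda^+}$ of this ultrapower. Thus $Q$ is a measure model. Since $\mathcal C$ is countably complete, every countable transitive model that embeds elementarily into $Q$ is iterable. It remains to show that $W\models\mathrm I_n$.

First, every $\Sigma_n^Q$ subset $A$ of an ordinal $\gamma<\lambda$ belongs to $Q$. Write $\xi\in A$ as $\exists v\,\psi(\xi,v)$ with $\psi\in\Pi_{n-1}$. The levels at which some $\xi<\gamma$ first acquires a witness form a $\Delta_n$ class. This class is countable in $V$, so its order type is less than $\lambda$. Its increasing enumeration is $\Sigma_n$, and hence bounded in $Q$. So $A\in Q$ by $\Delta_n$-separation.

Second, the $\Sigma_n$ Skolem hull of $\lambda\cup\{W\}$ is transitive. By (F2) it is a level satisfying $\mathsf T_n$, so it equals $Q$. Thus there is a partial surjection $g:\lambda\to Q$ that is $\Sigma_n$ in $W$.

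Given a real $y\in W$, take a countable $X\prec Q$ containing $y$, and let $\gamma=X\cap\lambda$. Then $X=g[\gamma]$. The pullbacks of $=$, $\in$ and $\mathcal C$ to $\gamma$ are $\Sigma_n$, so they belong to $W$. Hence so does the collapse of $X$.

Inside $W$, collapse a countable elementary substructure of this model containing $y$. The result embeds into $Q$, so it is iterable, both in $V$ and in $W$. ∎

## 4. A transfer theorem

### 4.1. Coverings

We follow [Ke, §20]. A *covering* of a pruned game tree $T$ consists of a pruned tree $T'$, a monotone length-preserving map $T'\to T$, and a map $\varphi$ from strategies in $T'$ to strategies for the same player in $T$. Two conditions are required:

- $\varphi$ acts *level by level*: the restriction of $\varphi(\sigma)$ to any finite length depends only on that of $\sigma$;
- every play by $\varphi(\sigma)$ lifts to a play by $\sigma$.

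A *$k$-covering* is the identity up to length $2k$. Martin proved that every closed set has a clopen preimage in some $k$-covering. He also proved that a sequence of successive $(k+l)$-coverings, $l<\omega$, has an inverse limit covering all its terms. His construction for a closed set raises the rank of the tree by less than $\omega\cdot2$. So a $\Sigma^0_2$ set can be made clopen with a rank increase below $\omega^3$.

The next lemma is essentially from [Ma90]. We include the proof to obtain a bound.

**Lemma 4.1.** *Let $Z_0,Z_1\subseteq[T]$ be disjoint analytic sets, say*
$$Z_i=\{t:\exists s\in\omega^\omega\ \forall l\ (t|l,s|l)\in R_i\}$$
*for trees $R_i$. Let $\rho$ be the rank of the well-founded tree $R=\{(p,s_0,s_1):(p,s_i)\in R_i\text{ for }i=0,1\}$. For every $k$, some $k$-covering of $T$ has a clopen set separating the preimages of $Z_0$ and $Z_1$.*

*If $T\in V_\gamma$, the covering can be found in $V_{\gamma+\omega^{2\rho+4}}$. The construction needs only $\mathrm{ZFC}^-$ and the existence of this rank.*

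*Proof.* For a triple $r=(p,s_0,s_1)$, let $Z_i^r$ consist of the plays extending $p$ that have a witness extending $s_i$. We prove the assertion for $Z_0^r,Z_1^r$ by induction on the rank of $r$, simultaneously for all $k$ and all pruned trees mapping to $T$. If $r\notin R$, one of the two sets is empty.

Otherwise, increase $k$ so that $2k>|p|$. Work separately above each node of length $2k$; the resulting coverings can be glued. Suppose the node lies over $p^\frown b$. Apply the induction hypothesis successively to the triples $(p^\frown b,s_0^\frown i,s_1^\frown j)$, using a $(k+l)$-covering at step $l$. In the inverse limit we get clopen separating sets $E_{ij}$. Then $\bigcup_i\bigcap_jE_{ij}$ separates the two preimages, and one more covering makes it clopen.

If $r$ has rank $\delta$, the total rank increase is at most $\omega^{2\delta+2}\cdot\omega+\omega^3+\omega<\omega^{2\delta+4}$. ∎

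### 4.2. The auxiliary game

Fix $X=\mathrm{Odd}(\vec A)\cup B$ and countably many local sets. After padding and restricting, list them as $E_k\cap C$, where $E_k\subseteq C_k$ and both $E_k$ and $C_k\setminus E_k$ are coanalytic.

Fix linear orders $<_\eta^z$ on $\omega$, each with greatest element $0$, such that $<_\eta^z$ is a well-order iff $z\in A_\eta$. We require that the restriction to $\{0,\dots,m\}$ depend only on $z|m$. Enumerate $\omega\times\omega$ as $(i_r,m_r)_{r<\omega}$ in order of increasing $i+m$. Then $m_r\le r$, and $(i,0)$ precedes all other pairs $(i',m)$ with $i'\ge i$.

A *stage-$k$ game* is a pruned tree $T$ with exactly one node of length $2k$, its *stem*, together with:

- a monotone length-preserving map to $\omega^{<\omega}$, which assigns a real $z$ to each play;
- a set of moves called *fouls*, such that $z\in C_k$ for every play without fouls.

The first player to foul loses. If nobody fouls, I wins iff $z\in X$. The original game is a stage-$0$ game.

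Given a stage-$k$ game $T$, perform two operations.

1. The foul-free plays with $z\in E_k$ and those with $z\notin E_k$ form disjoint analytic sets. Let $T'$ be a $k$-covering in which a clopen set separates them. It inherits the reals and the fouls of $T$.
2. For $\lambda>0$, form $T'(\lambda)$ as follows. In round $k+r$, the owner of $i_r$ (I if $i_r$ is even, II if it is odd) also plays an ordinal $f_{i_r}(m_r)<\lambda$. This is a *new foul* if the part of $f_{i_r}$ played so far does not preserve $<^z_{\omega k+i_r}$.

Restricting $T'(\lambda)$ to any node of length $2k+2$ gives a stage-$(k+1)$ game.

For the rest of Sections 4 and 5, let $\kappa$ be inaccessible. Let $(M,U)$ be a measure model at $\kappa$ that contains $V_\kappa$ and is closed under $\omega$-sequences.

Define a game tree $\mathbb T$ with a third participant, Nature. A position $q$ after $k$ rounds is a *state*, and it carries a stage-$k$ game $T_q\in V_\kappa$. The initial state carries the original game. In the next round Nature chooses $0<\lambda<\kappa$, and then I and II make the next two moves in $T_q'(\lambda)$. We choose the coverings using a well-order of $V_\kappa$ in $M$, so $\mathbb T\in M$.

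A play of $\mathbb T$ has a real $z$ and a sequence of fouls, and we assign its winner as before. Let $Y_P$ be the set of plays won by $P$. A foul-free play has $z\in C$. Plays through $q$ project continuously to $[T_q']$, so on foul-free plays each condition $z\in E_k$ agrees with a clopen set. Choosing the $E_k$ by Lemma 2.1, we obtain:

> $(\ast)$ If $X\in\Delta(\Gamma^*)$, where $\Gamma$ is $\Sigma^0_2$ or $D_n$ with $n\ge1$, then $Y_{\rm I}$ and $Y_{\rm II}$ are both $\Gamma$ subsets of $[\mathbb T]$, with codes in $M$.

An *arena* is a subtree $S\in M$ of $\mathbb T$, rooted at any node, in which Nature's moves at each of its nonterminal nodes form a set in $U$. Each terminal node is labelled with a winner. Write $[S]\subseteq[\mathbb T]$ for the infinite plays of $S$, and $S_p$ for the part of $S$ rooted at $p$.

Write $R\le_PS$ if $R$ is an arena obtained from $S$ by restricting the moves of $P$ and of Nature, without creating terminal nodes. Say that $P$ *wins* $S$ if there is $R\le_PS$ all of whose plays, finite or infinite, are won by $P$.

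If $R\le_PS$ and $R'\le_{P'}S$, then
$$R\cap R'\le_{P'}R\quad\text{and}\quad R\cap R'\le_PR'. \tag{2}$$
In particular, at most one player wins $S$.

### 4.3. Removing the auxiliary moves

The first step is Martin's integration argument.

**Lemma 4.2.** *Let $(M',U')$ be a measure model at $\lambda$ that is closed under $\omega$-sequences, and let $T'\in V_\lambda^{M'}$ be a stage-$k$ game. To each strategy $\tau\in M'$ for $P$ in $T'(\lambda)$ one can assign, level by level, a strategy $\bar\tau\in M'$ for $P$ in $T'$ such that:*

1. *every position by $\bar\tau$ lifts to a position by $\tau$ in which $P'$ commits no new foul;*
2. *if $\tau$ never commits the first foul, then every foul-free play by $\bar\tau$ that $P$ loses lifts to a foul-free play by $\tau$.*

*Proof.* Along a position $p\in T'$, the opponent must supply some finite number $l(p)$ of ordinals. An increasing $l(p)$-tuple determines a unique way of doing so that preserves each order and puts the values of $f_i$ below those of $f_{i'}$ when $i<i'$.

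Let $\bar\tau(p)$ be the move in $T'$ that $\tau$ makes for almost all such tuples, with respect to the corresponding finite power of $U'$. This is well defined by $\lambda$-completeness. The strategy belongs to $M'$ by amenability and closure. Statement (1) follows by induction on $|p|$.

For (2), fix such a play $t$, with real $z\in C_k$. By Rowbottom's theorem, normality and countable completeness, there is $H\in U'$ such that all tuples from $H$ give lifts by $\tau$ of the initial segments of $t$. We may also require the following of each of the countably many functions $g$ giving an ordinal played by $\tau$ in these lifts. All arguments are increasing tuples from $H$.

- (i) $g(\vec\xi)<\zeta$ whenever $\zeta\in H$ lies above $\vec\xi$.
- (ii) If $g(\vec\xi,\vec\zeta)<\min\vec\zeta$ and $g(\vec\xi,\vec\zeta')<\min\vec\zeta'$, then these two values are equal.

The opponent never fouls in these lifts, so neither does $P$.

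Suppose $z\notin C_{k+1}$, and let $i$ be least with $z\notin A_{\omega k+i}$. Since $P$ loses $t$, the index $i$ belongs to $P$. For the opponent's indices $i'<i$, fix order-preserving maps $f_{i'}:\omega\to H$ with successive ranges. Lift each initial segment of $t$ using these maps, and using larger elements of $H$ for the opponent's indices above $i$.

The value $f_i(0)$ is played before any of those larger elements, so by (i) it lies below them. Every $f_i(m)$ is at most $f_i(0)$. By (ii), it therefore does not depend on the larger elements. So the values $f_i(m)$ cohere into an embedding of the ill-founded order $<^z_{\omega k+i}$ into the ordinals. This is impossible.

Thus $z\in C_{k+1}$. Embed all the opponent's orders successively into $H$. This gives the required lift. ∎

**Theorem 4.3 (Transfer).** *Let $S$ be an arena rooted at a state $q_0$ that allows all moves of $P'$ at its nonterminal nodes. Suppose that $[S]\subseteq Y_P$, and that each terminal node of $S$ is a state $q$ such that $P$ has a winning strategy in $T_q$. Then $P$ has a winning strategy in $T_{q_0}$.*

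*Proof.* We take $q_0$ to be the initial state; the general case only shifts indices. In $M$, thin $S$ so that $P$ has a unique move at each turn, and choose winning strategies at the terminal nodes. Note that $P$ does not commit the first foul in any node of $S$.

Let $(M_k,U_k)$ be the finite iterates of $(M,U)$, with critical points $\kappa_k$ and maps $j_k:M\to M_k$. Each $M_k$ is closed under $\omega$-sequences, and $M_k$ and $M_{k+1}$ have the same subsets of $V_{\kappa_k}^{M_k}$.

Let $\mathcal Q_k$ be the set of states of $j_k(S)$ reached after $k$ rounds in which Nature plays $\kappa_0,\dots,\kappa_{k-1}$. At a nonterminal $q\in\mathcal Q_k$, Nature's moves form a set in $U_k$. So $j_{k+1}(S)$ allows the move $\kappa_k$ at $q$.

We define strategies $\sigma_q$ in $T_q$ for all $q\in\bigcup_k\mathcal Q_k$. At a terminal state, use the chosen winning strategy. At a nonterminal $q\in\mathcal Q_k$, let $\tau_q$ be the strategy in $T_q'(\kappa_k)$ that follows $j_{k+1}(S)$ for one round, reaching some $q'\in\mathcal Q_{k+1}$, and then follows $\sigma_{q'}$. Put
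$$\sigma_q=\varphi_q(\bar\tau_q),$$
where $\varphi_q$ belongs to the covering $T_q'$ and the bar is taken with respect to $U_k$.

Both operations act level by level. Hence the restrictions of these strategies to length $2l$ are defined by downward induction on $k\le l$, and they cohere as $l$ increases. The same induction shows that, for $q\in\mathcal Q_k$, the family of these restrictions lies in $M_k$: the restrictions of the $\tau_q$ are coded by a subset of $V_{\kappa_k}^{M_k}$ in $M_{k+1}$, and $U_k$ is amenable. By closure, $\tau_q,\sigma_q\in M_k$. All plays of $T_q$ also lie in $M_k$, so the covering property applies to them.

*No $\sigma_q$ or $\tau_q$ commits the first foul.* Suppose $\sigma_q$ does so at a finite position. Then $q$ is not terminal. By the covering property and Lemma 4.2(1), some $\sigma_{q'}$ with $q'\in\mathcal Q_{k+1}$ commits the first foul at a position of the same length. After finitely many repetitions the position lies in the stem. This contradicts the corresponding property of $j_l(S)$. The assertion for $\tau_q$ follows from that for the $\sigma_{q'}$.

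Now suppose that $P$ loses a play by $\sigma_{q_0}$, with real $z$. The play is foul-free. By the covering property and Lemma 4.2(2), it lifts successively to lost foul-free plays by $\sigma_{q_l}$, where $q_0\subset q_1\subset\cdots$ and $q_l\in\mathcal Q_l$. No $q_l$ is terminal, because the strategies at terminal states win.

Write $q_l=j_l(g_l)(\kappa_0,\dots,\kappa_{l-1})$ with $g_l\in M$. By Łoś's theorem and countable completeness, there is an increasing sequence $\vec\lambda$ below $\kappa$ such that the states $g_l(\vec\lambda|l)$ form a foul-free infinite play of $S$ with the same real $z$. This play is won by $P$. But the winner of a foul-free play depends only on $z$, a contradiction. ∎

## 5. Solving the auxiliary game

### 5.1. The first level

**Proposition 5.1.** *If $Y_{\rm I}$ and $Y_{\rm II}$ are both $\Sigma^0_2$, then $X$ is determined.*

*Proof.* Say that a state $q$ is *won by $P$* if $P$ has a winning strategy in $T_q$, and *undecided* if it is won by neither player. These notions are definable over $V_\kappa$ from the fixed data.

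Suppose $q$ is not won by $P'$. Then, for $U$-almost all moves of Nature, $P$ can force the next state not to be won by $P'$. Otherwise $P'$ could almost always force a state won by $P'$, and Theorem 4.3 would show that $q$ is won by $P'$.

Starting from an undecided $q$, let $P$ keep playing in this way, stopping at states won by $P$. By Theorem 4.3, the resulting arena has an infinite play won by $P'$. All its states from $q$ onwards are undecided. This holds for either choice of $P$.

Suppose the initial state is undecided. Let $K$ be the closed set of plays all of whose states are undecided. We have shown that $K\ne\emptyset$ and that $Y_{\rm I}$ and $Y_{\rm II}$ are both dense in $K$. They are disjoint $G_\delta$ sets, which contradicts the Baire category theorem. ∎

### 5.2. The higher levels

**Theorem 5.2.** *Suppose that $n\ge1$, that $(M,U)\models\mathrm{ZFC}_n^-$, and that $Y_{\rm I},Y_{\rm II}$ are both $D_n$ with codes in $M$. Then one of the players wins $\mathbb T$.*

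All sets and Borel codes below are in $M$, and definability is over $(M,\in,U)$. By collection, separation and choice, we can choose witnesses to a $\Sigma_n$ relation simultaneously for any set of instances. We can repeat such choices $\omega$ times, because $M$ is closed under $\omega$-sequences.

We isolate the formal properties of "the winner of an arena". Fix an arena $K$, and consider all arenas whose nodes lie in $K$, with arbitrary terminal labels. A *valuation* assigns to each such arena $S$ a player $v(S)$, subject to the following conditions for both players $P$.

- **(V1)** If all plays of $S$ are won by $P$, then $v(S)=P$.
- **(V2)** If $R\le_PS$ and $v(R)=P$, then $v(S)=P$.
- **(V3)** If $v(S)=P$, there is $R\le_PS$ with $v(R_p)=P$ for every $p\in R$. We call such an $R$ *$v$-safe for $P$*.
- **(V4)** Let $Z\subseteq S$ contain the root. For $d\in Z$, let the *piece* $S[d]$ be $S_d$ cut off at the first nodes of $Z$ strictly above $d$, with those nodes labelled $P$. If every piece has value $P$, and $P$ wins every play that meets $Z$ infinitely often, then $v(S)=P$.

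Conditions (V1), (V2) and (V4) imply that if $P$ can force, in one move, a node of value $P$, then the current node has value $P$. Here the value of a node $p$ is $v(S_p)$, and at Nature's nodes "force" means "for a set of moves in $U$".

Consequently, suppose that $v$ satisfies these three conditions, that it is $\Sigma_n$- or $\Pi_n$-definable, and that $v(S)=P$. Then the *nonlosing part*
$$S^\circ=\{p\in S: v(S_r)=P\text{ for all }r\in S\text{ with }r\subseteq p\}$$
satisfies $S^\circ\le_PS$.

**Lemma 5.3.**

1. *Put $u_P(S)=P$ iff $P$ wins $S$. Then $u_P$ is a valuation, and "$u_P(S)=P$" is $\Sigma_1$.*
2. *Let $v$ be a valuation such that "$v(S)=P'$" is $\Sigma_r$, with $r<n$, and let $G\subseteq[\mathbb T]$. Call $R$ a* witness *for $S$ if*
$$R\le_PS,\qquad v(R)=P,\qquad [R]\cap G\subseteq Y_P.$$
*Put $v^{P,G}(S)=P$ iff $S$ has a witness. Then $v^{P,G}$ is a valuation, and "$v^{P,G}(S)=P$" is $\Sigma_{r+1}$.*

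*Proof.* The complexity bounds are immediate.

(1) Condition (V1) is clear, and (V2) follows from transitivity and (2). For (V4) for $P$, concatenate winning restrictions of the pieces.

For (V4) for $P'$, suppose that $R\le_PS$ is winning. Above each $d\in Z\cap R$ there is another node of $Z\cap R$, since otherwise $R_d$ wins $S[d]$. So some play of $R$ meets $Z$ infinitely often, a contradiction.

Condition (V3) for $P$ is clear. For $P'$, use the nonlosing part $S^\circ$. If $P$ won $S^\circ_p$, then attaching winning restrictions wherever $P'$ leaves $S^\circ$ would win $S_p$.

(2) Write $w=v^{P,G}$. Condition (V1) is clear, as is (V2) for $P$. For (V2) for $P'$, let $S'\le_{P'}S$ and let $R$ be a witness for $S$. By (2) and (V2) for $v$, the arena $R\cap S'$ is a witness for $S'$.

For (V4) for $P$, concatenate witnesses for the pieces. The result has $v$-value $P$ by (V4) for $v$. Each of its infinite plays either eventually stays in one piece or is won by $P$. So it is a witness for $S$.

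For (V4) for $P'$, suppose that $S$ has a witness $R$. By (V4) for $v$ and $P'$, some piece $R[d]$ has $v$-value $P$. It is a witness for $S[d]$, a contradiction.

For (V3) for $P$, take a witness and restrict it to be $v$-safe for $P$.

For (V3) for $P'$, suppose $w(S)=P'$, and let $S^\circ$ be its nonlosing part for $w$. Suppose that some $S_p^\circ$ has a witness $R$. Wherever $P'$ can move in $S$ from a node of $R$ to a node $e\notin S^\circ$, attach a witness for $S_e$. This gives $R^+\le_PS_p$ with $[R^+]\cap G\subseteq Y_P$.

Since $w(S_p)=P'$, we have $v(R^+)=P'$. Take $R^-\le_{P'}R^+$ that is $v$-safe for $P'$. By (V2), it contains none of the nodes $e$. Hence $R^-\le_{P'}R$, and so $v(R)=P'$. This contradicts the choice of $R$. ∎

**Lemma 5.4.** *Let $v,w$ be valuations and let $G$ be $G_\delta$. Assume:*

- *(a) $v(R)=P$ implies $w(R)=P$ whenever $[R]\cap G=\emptyset$.*

*Assume also one of the following:*

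- *(b) $G\cap Y_P=\emptyset$;*
- *(b′) "$w(S)=P$" is $\Sigma_r$ for some $r<n$, and $G\cap Y_P\subseteq\bigcup_{j<\omega}G_j$, where $w^{P',G_j}=w$ for every $j$.*

*Then $w(S)=P'$ implies $v(S)=P'$.*

*Proof.* Write $G=\bigcap_jO_j$ with $O_j$ open. Suppose $w(S)=P'$. We build $S^*\le_{P'}S$ in stages, starting from $S$.

At stage $j$ we are at a node $d$, with a current arena rooted at $d$ that has $w$-value $P'$. Under (b′), restrict it for $P'$ to an arena $R$ that is $w$-safe for $P'$ and has no play in $G_j\cap Y_P$. Under (b), take one $w$-safe restriction at the start and keep it throughout. Follow $R$ until the first node $d'$ strictly above $d$ all of whose extensions lie in $O_j$. There begin stage $j+1$ with $R_{d'}$.

Let $Z$ be the set of nodes at which stages begin. A play meeting $Z$ infinitely often lies in $G$, and under (b′) it avoids every $G_j\cap Y_P$. In either case it is won by $P'$.

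Consider a piece, with its cut nodes labelled $P'$. Suppose it has $v$-value $P$. Take a restriction $R'$ of it that is $v$-safe for $P$. By (V1), $R'$ contains no cut node. So $R'\le_PR$ and $[R']\cap G=\emptyset$. By (a) and (V2), $w(R)=P$, a contradiction.

Thus every piece has $v$-value $P'$. By (V4) and (V2), $v(S)=P'$. ∎

*Proof of Theorem 5.2.* Call an arena *undetermined* if neither player wins it, and suppose that $\mathbb T$ is undetermined.

Write $Y_P=A_P\setminus B_P$ with $A_P\in\Sigma^0_3$ and $B_P\in D_{n-1}$. The sets $A_{\rm I},A_{\rm II}$ cover $[\mathbb T]$, and $Y_{P'}$ agrees with $B_P$ on $A_P$. So $[\mathbb T]=\bigcup_jH_j$, where each $H_j$ is $G_\delta$ and meets one of the two payoffs in a $D_{n-1}$ set.

*There are an undetermined arena $K$ and an index $j$ such that every undetermined arena inside $K$ has an infinite play in $H_j$.* Otherwise we could choose undetermined arenas $K_0\supseteq K_1\supseteq\cdots$ with $[K_j]\cap H_j=\emptyset$. Every undetermined arena remains undetermined at some successor of its root, so we could make the roots strictly increasing. Their union would lie in every $[K_j]$, and hence in no $H_j$. This is impossible.

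Fix such $K$ and $j$, and work with valuations on the arenas inside $K$. Put $G^1=H_j$. Choose $P_1$ with $G^1\cap Y_{P_1}\in D_{n-1}$, and put $v_0=u_{P_1'}$ and $v_1=u_{P_1}$.

For $1\le r\le n$ we construct valuations $v_r$, players $P_r$ and $G_\delta$ sets $G^r$ such that:

1. "$v_r(S)=P_r$" is $\Sigma_r$;
2. $G^r\cap Y_{P_r}\in D_{n-r}$;
3. hypothesis (a) of Lemma 5.4 holds for $v_{r-1},v_r,G^r,P_r$;
4. some $S$ has $v_{r-1}(S)=P_r$ and $v_r(S)=P_r'$.

For $r=1$, these hold by the choice of $K$.

Given $r<n$, write $G^r\cap Y_{P_r}=A\setminus B'$, where $A\subseteq G^r$ is $\Sigma^0_3$ and $B'\in D_{n-r-1}$. Write $A=\bigcup_jG_j$ with each $G_j$ a $G_\delta$. By (4) and Lemma 5.4, there is $j$ with $v_r^{P_r',G_j}\ne v_r$. Put
$$P_{r+1}=P_r',\qquad G^{r+1}=G_j,\qquad v_{r+1}=v_r^{P_{r+1},G_j}.$$
Lemma 5.3 gives (1). Property (2) holds because $G_j\cap Y_{P_{r+1}}=G_j\cap B'$. Property (3) is immediate from the definition of a witness. By (V2), $v_{r+1}(S)=P_{r+1}$ implies $v_r(S)=P_{r+1}$. So the disagreement between these valuations has the form required by (4).

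At $r=n$ we have $G^n\cap Y_{P_n}=\emptyset$. Lemma 5.4, under hypothesis (b), now contradicts (4). ∎

## 6. Proofs of the main results

### Theorem A

$(1)\Rightarrow(2)$. Apply Theorem 3.1 with $n=\infty$. In the resulting level, the restriction of $\mathcal C$ is a set and is a normal measure. Collapse a countable elementary substructure containing $x$. It is iterable because $\mathcal C$ is countably complete.

$(2)\Rightarrow(1)$. Write $X=\mathrm{Odd}(\vec A)\cup B$ with $B$ and $C\setminus B$ coanalytic. Let $x$ code these data. Work in a model $M$ given by (2), with normal measure $U$ on $\kappa$.

Form $\mathbb T$ with no local sets and with identity coverings. Then $\mathbb T\in L[x]$. Obtain a two-player tree $\mathbb T^+$ by replacing each move of Nature with two moves: I chooses $Z\in U$, and II chooses a nonzero $\lambda\in Z$.

The foul-free plays with $z\in B$ and those with $z\notin B$ form disjoint analytic sets. Erasing the moves $Z$ maps the associated tree $R$ of Lemma 4.1 into a well-founded tree that lies in $L[x]$ and has size $\kappa$ there. So $R$ has rank $\rho<\nu$. Since $\nu$ is an uncountable cardinal of $L[x]$, it is closed under ordinal exponentiation. Hence Lemma 4.1 can be applied within $V_\nu$.

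In the resulting covering, the payoff is a Boolean combination of open sets. One more covering within $V_\nu$ makes it clopen. Thus the game on $\mathbb T^+$ is determined in $M$.

A winning strategy for I directly gives a winning $S\le_{\rm I}\mathbb T$. Suppose instead that II has a winning strategy. At any position where I is to choose $Z$, the set of II's possible answers meets every member of $U$, so it belongs to $U$. For each answer, fix a move $Z$ producing it. Recursively, this gives a winning $S\le_{\rm II}\mathbb T$.

Still in $M$, take a transitive elementary substructure of $(H_{\kappa^+},\in,U)$ that has size $\kappa$, is closed under $\omega$-sequences, and contains $V_\kappa$ and $S$. It belongs to the ultrapower of $V_\kappa^M$, which is a model of ZFC with the same $H_{\kappa^+}$ as $M$.

By Theorem 4.3, applied in that ultrapower, $X$ is determined there. By elementarity it is determined in $V_\kappa^M$. By (F3), applied to $(H_{\kappa^+}^M,U)$, it is determined in $V$. ∎

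### Theorem B

(1) Take a ${<}\kappa$-closed measure model witnessing the large cardinal property, and apply $(\ast)$. For $\Delta(\Lambda_1)$, use Proposition 5.1. For $\Delta(\Lambda_{n+1})$, use Theorems 5.2 and 4.3.

(2) The first implication is part of Proposition 3.3. Now assume $\mathrm I_n$. By (F1) and part (1), every real belongs to a countable iterable measure model whose $V_\kappa$ satisfies $\mathrm{Det}(\Delta(\Lambda_n))$. By (F3), $\mathrm{Det}(\Delta(\Lambda_n))$ holds.

(3) Let $\Psi\Rightarrow\Phi$ be either implication in (2). We have proved in ZFC that $\Psi$ puts every real into a countable iterable measure model with $V_\kappa^M\models\Phi$.

Assume $\Psi$ and fix a real $y$. By iteration there are transitive models $W\models\mathrm{ZFC}+\Phi$ containing $y$ and all countable ordinals. Choose one with $\omega_1^W$ least.

If $W\models\Psi$, then $W$ contains a measure model $M\ni y$ that is countable and iterable in $W$ and has $V_\kappa^M\models\Phi$. Iterability is $\Pi^1_2$, so $M$ is really iterable. Iterating it gives another such model $W'$, with $\omega_1^{W'}=\omega_1^M<\omega_1^W$. This contradicts minimality. Hence $W\models\neg\Psi$. ∎

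### Corollary C

(1) Combine Theorem B(2) with $\Lambda_n\subseteq\Delta(\Lambda_{n+1})$.

(2) Let $\mathrm{ZFC}^-_U$ be the theory of measure models with full separation and collection in the language with $U$. By [GS, Theorem 1.1 and §9], which build on work of Bovykin and McKenzie, the following theories are equiconsistent: $\mathrm{ZFC}^-_U$, $\mathrm{KM}_U$, NFUM, and ZFC with the scheme "there is an $n$-baby measurable cardinal".

The last theory proves every $\mathrm{Det}(\Lambda_n)$, by Theorem B(1). Conversely, by Theorem B(2), the determinacy scheme proves that each finite fragment of $\mathrm{ZFC}^-_U$ has a model.

(3) Let $Y$ be the complete $\Lambda_n$ set from Lemma 2.1. By Wadge's lemma, either $X$ reduces continuously to both $Y$ and its complement, or one of those two sets reduces to $X$. By Shoenfield's theorem, these reductions remain valid in any transitive model of ZFC that contains their codes, $y$, and all countable ordinals.

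In the first case, use Theorem B(3) to choose such a model of $\mathrm{Det}(\Delta(\Lambda_n))+\neg\mathrm I_n$. All continuous preimages of $X$ are determined there.

In the second case, choose such a model of $\mathrm I_n+\neg\mathrm{Det}(\Lambda_n)$. Determinacy for $\Lambda_n$ is equivalent to determinacy for its dual, so some continuous preimage of $X$ is undetermined there. ∎
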